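# A Short Proof of the 0.104-Bit Characterization of the Sum Capacity of the Gaussian Interference Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the symmetric real two-user Gaussian interference channel (GIC) with power constraint $P$ and cross-channel coefficient $g$. Nam showed that its sum capacity is within $\frac12\log\frac{2}{\sqrt3}<0.104$ bit of $R^*_{\rm sym}=\frac12\log\big(|g|P+|g|^{-1}(P+1)\big)$ whenever $\max(0.086,P^{-1/3})<g^2\le1$. His converse uses two kinds of genie signals, time sharing on those signals, and a conditional worst additive noise lemma. We give a proof that needs none of these devices and no worst additive noise lemma of any kind. One genie signal is chosen so that subtracting it from the channel output flips the sign of a part of the noise. The unknown entropies then cancel exactly. For achievability, one explicit power split replaces a max-min problem and a numerically located threshold. The proof covers the slightly larger range $\max(1/12,P^{-1/3})\le g^2\le1$. The same two lemmas give the high-SNR characterization to within $0.1$ bit, which is exact at $g^2=0.25$ and $g^2=0.5$.

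## I. Introduction

The capacity region of the two-user GIC is known under strong interference [2], [3], but under weak interference even the sum capacity is known only in part. The classical inner bound is due to Han and Kobayashi (HK) [2]. Sason [11] extracted an easily computed special case, whose sum rate was studied further by Mehanna, Marcos, and Jindal [12].

On the converse side, Kramer [6] obtained outer bounds building on the work of Sato [4] and Costa [5]. Etkin, Tse, and Wang (ETW) [7] gave each receiver a noisy copy of its own input, chosen so that non-Gaussian entropies cancel between the two users. This determines the capacity region to within one bit. In [8]–[10], the genie noise was allowed to be correlated with the channel noise, which settled the sum capacity for very weak interference.

Nam [1] treated the moderate interference regime. His main result is that

$$R^*_{\rm sym}=\tfrac12\log\big(|g|P+|g|^{-1}(P+1)\big)\tag{1}$$

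is within $\frac12\log\frac2{\sqrt3}$ bit of the sum capacity throughout that regime [1, Cor. 2]. It is accompanied by a high-SNR characterization to within $0.1$ bit, exact at $g^2=0.25,0.5$ [1, Cor. 5 and Thm. 8]. To prove these results, he combines an ETW-type genie with a "change-of-interference" genie. He then reduces the resulting expression to a single-letter bound with four constrained parameters [1, Thm. 5], using the worst additive noise lemma [15] and a conditional version of it. Finally, he specializes the parameters in two ways.

The contribution of this paper is a short proof of these results. The main observation is that an ETW-type genie alone gives Nam's bound

$$C\le\tfrac12\log(1+P+g^2P)+\tfrac12\log\Big(1+\frac1{4g^2}\Big)$$

on the sum capacity $C$, by exact cancellation. The only extremal property of the Gaussian law that we use is that it maximizes entropy. The bounds themselves are known, and Remarks 1 and 3 identify the ingredients taken from earlier work. We do not revisit the other results of [1], such as its parametric bounds for asymmetric channels and for the capacity region.

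Section II fixes the model. Section III gives the genie argument, and Section IV derives the upper bounds. Section V proves the $0.104$-bit theorem, and Section VI proves the high-SNR theorem. Section VII concludes.

*Notations:* Logarithms are to base 2, and $h$ denotes differential entropy. A Gaussian sequence of variance $v$ has i.i.d. $\mathcal N(0,v)$ entries. We write $\{i,j\}=\{1,2\}$ for the user indices.

## II. Two-User Gaussian Interference Channel

The symmetric real GIC is

$$Y_1=X_1+gX_2+Z_1,\qquad Y_2=X_2+gX_1+Z_2,$$

where $0<g^2\le 1$. Each noise $Z_i^n$ is a Gaussian sequence of variance 1, independent of the inputs. The messages are independent and uniform, and every codeword satisfies $\|X_i^n\|^2\le nP$. The sum capacity $C$ is the supremum of $R_1+R_2$ over the rate pairs achievable with vanishing average error probability.

Negating $X_2$ and $Y_2$ changes the sign of $g$, so we assume $g>0$. Put

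$$s=g^2,\qquad T=1+P+sP,\qquad\text{so that}\qquad R^*_{\rm sym}=\tfrac12\log\frac Tg .$$

**Definition 1** ([1]). The channel is in the *moderate interference regime* if $\max(0.086,P^{-1/3})<s\le1$.

## III. Upper-Bounding Approach

Fix a code of length $n$. Let $G^n$ be a Gaussian sequence of variance 1, independent of the inputs. For $v>0$, define

$$I_i=\frac1nI(X_i^n;Y_i^n),\qquad H_i(v)=\frac1n\,h\big(gX_i^n+\sqrt v\,G^n\big)-\frac12\log2\pi e .$$

These quantities are finite. By Fano's inequality, any bound on $I_1+I_2$ that holds for all codes is a bound on $C$.

### A. Two Standard Bounds

The inputs are independent, so the entries of $Y_i^n$ have average variance at most $T$. Writing $nI_i=h(Y_i^n)-h(gX_j^n+Z_i^n)$ and applying the maximum entropy bound, we get

$$I_i\le\tfrac12\log T-H_j(1).\tag{2}$$

Revealing $X_j^n$ to receiver $i$ gives $nI_i\le I(X_i^n;gX_i^n+gZ_i^n)$. The noise here has variance $s$. By data processing, lowering this variance cannot decrease the mutual information. Hence

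$$I_i\le H_i(v)-\tfrac12\log v\qquad\text{for }0<v\le s.\tag{3}$$

### B. A Genie That Reflects the Noise

**Lemma 1.** For $0<a<1$,

$$I_i\le H_i(4sa)-\tfrac12\log(4sa)+H_j(1)-H_j(1-a).\tag{4}$$

*Proof:* We omit the superscript $n$. Realize the noise as $Z_i=A+B$, where $A$ and $B$ are Gaussian sequences of variances $a$ and $1-a$, independent of each other and of the inputs. Then $Y_i=S+D$, where

$$S=X_i+2A,\qquad D=gX_j+B-A .$$

Therefore

$$\begin{aligned}
nI_i&\le I(X_i;S,D)\\
&\overset{(a)}{\le} h(S)+h(D)-h(2A,\ gX_j+B-A)\\
&\overset{(b)}{=}\big[h(S)-h(2A)\big]+\big[h(D)-h(gX_j+B)\big].
\end{aligned}$$

Step $(a)$ uses subadditivity of entropy and the independence of $X_i$ from $(X_j,A,B)$. Step $(b)$ uses the chain rule and the independence of $A$ from $(X_j,B)$.

The first bracket equals $h(gS)-h(2gA)=n\big[H_i(4sa)-\frac12\log(4sa)\big]$. The reflected noise $B-A$ again has variance 1, so the second bracket equals $n[H_j(1)-H_j(1-a)]$. ∎

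## IV. Upper Bounds on the Sum Capacity

**Theorem 1.** For every $P>0$ and $0<s\le1$,

$$C\le R^*_{\rm sym}+\tfrac12\log\Big(g+\frac1{4g}\Big),\tag{5}$$

$$C\le R^*_{\rm sym}+\tfrac12\log\frac1g .\tag{6}$$

If $s>1/4$, then also

$$C\le R^*_{\rm sym}+\tfrac12\log\frac{2s}{\sqrt{4s-1}} .\tag{7}$$

*Proof:* For (5), take $a=1/(1+4s)$, so that $4sa$ and $1-a$ both equal $b=4s/(1+4s)$. Adding (2) and (4) gives

$$2I_i\le\tfrac12\log\frac Tb+H_i(b)-H_j(b).$$

The $H$ terms cancel in the sum over $i=1,2$. Thus $I_1+I_2\le\frac12\log(T/b)$, which is (5).

For (6), add (3) for user 1 with $v=s$ to (2) for user 2. Adding independent noise does not decrease entropy, so $H_1(s)\le H_1(1)$. Thus $I_1+I_2\le\frac12\log(T/s)$, which is (6).

For (7), take $a=1/(4s)$. Then $0<1-a\le s$, because $s>1/4$ and $(2s-1)^2\ge0$. Add (4) for user 1 to (3) for user 2 with $v=1-a$:

$$I_1+I_2\le H_1(1)+H_2(1)-\tfrac12\log(1-a).$$

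Adding (2) for both users gives $2(I_1+I_2)\le\log T-\frac12\log(1-a)$, which is (7). ∎

Bound (7) is needed only in Section VI.

**Remark 1.** Bounds (5) and (7) are those of [1, Cor. 1], and (6) is a weak form of the one-sided channel bound [4]–[6]. Cancelling entropies between users is the idea of [7], and $gS$ is a genie with correlated noise as in [8]–[10]. Averaging a genie-aided bound with (2) comes from [1]. The condition that the residual noise have variance 1, and the value $b$, also appear there as parameter choices (steps A1 and B3 in the proof of [1, Thm. 6]). The new step is to give this same genie to both receivers. The cancellation is then exact, so no second kind of genie and no general single-letter bound is needed.

**Remark 2.** For $s\le1/2$, [1, Thm. 6] contains one more closed-form bound, which is not needed below. It follows in the same way. Repeat the proof of (7) with $a=1-s$, and put $\sigma^2=4s(1-s)\le1$. This gives

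$$I_1+I_2\le R^*_{\rm sym}-\tfrac14\log\sigma^2+\tfrac12\big[H_1(\sigma^2)-H_1(1)\big].$$

The ordinary worst additive noise lemma ([15]; see also [10]) states that $H_1(v)-H_1(1)\le\frac12\log\frac{sP+v}{sP+1}$ for $0<v\le1$. Taking $v=\sigma^2$ yields the remaining bound.

## V. Capacity Characterization in the Moderate Interference Regime

### A. An Achievable Sum Rate

We use the standard random coding theorem for a multiple access channel with two receivers [13], [14]. For a memoryless channel with independent inputs $W_1,W_2$ and outputs $Y_1,Y_2$, both receivers can decode both messages if their rates satisfy

$$r_1<I(W_1;Y_k|W_2),\quad r_2<I(W_2;Y_k|W_1),\quad r_1+r_2<I(W_1,W_2;Y_k),\qquad k=1,2 .$$

**Lemma 2.** For $p,q\in[0,P]$, let $N=(1+p+sq)(1+q+sp)$ and $M=(1+sp)(1+sq)$. Then $C\ge\min(R_a,R_b)$, where

$$R_a=\tfrac12\log\frac{T\sqrt N}{M},\qquad R_b=\tfrac12\log\frac{(1+p+sP)(1+q+sP)}{M}.$$

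*Proof:* Each user sends the sum of a common and a private codeword, drawn from independent Gaussian codebooks with total power $P$. The private powers of users 1 and 2 are $(p,q)$ at odd times and $(q,p)$ at even times. We code over pairs of channel uses, so the scheme is symmetric in the users.

Each receiver first decodes both common messages, treating the private codewords as noise. The two resulting noise variances in a pair have product $N$. A common rate $r$ per user and per channel use is therefore decodable if

$$2r<\tfrac14\log\frac{T^2}N,\qquad r<\tfrac14\log\frac{(1+p+sP)(1+q+sP)}N,\qquad r<\tfrac14\log\frac{(1+P+sp)(1+P+sq)}N .$$

These are the constraints on the sum, on the other user's message, and on the receiver's own message. The second implies the third, since $P+sx\ge x+sP$ for $x\le P$.

Each receiver then subtracts the common codewords and decodes its private message, treating the other private codeword as noise. This succeeds at any rate below $\frac14\log(N/M)$. Hence the sum rate can approach $2r+\frac12\log(N/M)$, whose supremum over $r$ is $\min(R_a,R_b)$. As usual, the codeword power constraint is met by an arbitrarily small power back-off. ∎

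**Remark 3.** This is Sason's special case [11] of the HK scheme with Gaussian signals and binary time sharing, also used in [1]. The same rate expression and its high-SNR offsets appear in [12]. The choice $p=q=1/s$ in Section VI is that of [7].

For $q=0$, the two rates are

$$R_a=R^*_{\rm sym}+\tfrac14\log\frac{s(1+p)}{1+sp},\qquad R_b=\tfrac12\log\frac{(1+p+sP)(1+sP)}{1+sp}.\tag{8}$$

### B. The 0.104-Bit Theorem

**Theorem 2.** If $\max(1/12,P^{-1/3})\le g^2\le1$, and in particular in the moderate interference regime, then

$$\big|C-R^*_{\rm sym}\big|\le\tfrac12\log\frac2{\sqrt3}<0.104 .$$

*Proof:* *Upper bound.* The convex function $g+1/(4g)$ equals $2/\sqrt3$ at $g^2=1/12$ and at $g^2=3/4$. So (5) gives the claim between these points. For $g^2\ge3/4$, it follows from (6).

*Lower bound.* We have $P\ge s^{-3}$, and we must show that $2^{2C}/T\ge\sqrt3/(2g)$.

Suppose first that $s\ge1/2$. Time division achieves $\frac12\log(1+2P)$. The ratio $(1+2P)/T$ is nondecreasing in $P$, and $P\ge1/s$. Hence

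$$\frac{1+2P}T\ge\frac{2+s}{1+2s}\ge\frac{\sqrt3}{2g}.$$

After squaring, the last inequality reads $4(s+s^2+s^3)\ge3$, which holds for $s\ge1/2$.

Now suppose that $s\le1/2$. Use (8) with

$$p=\frac3s-4,$$

which satisfies $0<p<s^{-3}\le P$. Then $s(1+p)=3(1-s)$ and $1+sp=4(1-s)$. Thus $R_a=R^*_{\rm sym}-\frac12\log\frac2{\sqrt3}$ exactly, and

$$\frac{2^{2R_b}}T=\frac{s^2P+3-2s+3(1-s)/(sP)}{4(1-s)(1+s+1/P)} .$$

For $P\ge s^{-3}$, the denominator decreases with $P$. The numerator increases, because $s^3P^2\ge P\ge8>3(1-s)$. So the ratio is smallest at $P=s^{-3}$. With $t=s^3(1-s)$ and $m=(1-s)(1+s+s^3)=1-s^2+t$, this gives

$$\frac{2^{2R_b}}T\ge\frac{3s+(1-2s^2+3t)}{4sm}.$$

Since $s\le1/2$, we have $s^4\le t\le s^2$, and so $(s^2-t)^2\le s^4\le t$. Therefore

$$m^2=1-2s^2+2t+(s^2-t)^2\le1-2s^2+3t .$$

By the arithmetic-geometric mean inequality,

$$\frac{2^{2R_b}}T\ge\frac{3s+m^2}{4sm}\ge\frac{2\sqrt{3s}}{4s}=\frac{\sqrt3}{2g}.$$

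Lemma 2 completes the proof. ∎

## VI. High-SNR Capacity Characterization

Let $s_0=(1-1/\sqrt2)^2=0.0857\ldots$, the point at which $1+2s=4g$. This is the threshold rounded to $0.086$ in [1]. Let $\gamma(s)$ be the smallest of the terms added to $R^*_{\rm sym}$ in (5)–(7), where (7) counts only for $s>1/4$. Define

$$R^\infty_{\rm sym}=\begin{cases}R^*_{\rm sym}+\frac12\log\frac{1+2s}{4g},&s<s_0,\\[3pt] R^*_{\rm sym},&s\ge s_0,\end{cases}
\qquad
\Delta(s)=\begin{cases}\frac12\log\frac{1+4s}{1+2s},&s<s_0,\\[3pt] \gamma(s),&s\ge s_0.\end{cases}$$

Up to the rounding of breakpoints, $\Delta$ is the gap tabulated in [1, Cor. 5].

**Theorem 3.** As $P\to\infty$, uniformly over $P^{-1/3}\le s\le1$,

$$R^\infty_{\rm sym}-o(1)\le C\le R^\infty_{\rm sym}+\Delta(s),$$

and the scheme of Lemma 2 achieves the lower bound. Moreover, $\Delta(s)<0.1$ for all $s\in(0,1]$, and $\Delta(1/4)=\Delta(1/2)=0$. In particular, $C=R^*_{\rm sym}+o(1)$ at $g^2=0.25$ and $g^2=0.5$.

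*Proof:* The upper bound restates Theorem 1.

For the lower bound when $s\ge s_0$, use (8) with $p=\sqrt P$. For $P\ge1$,

$$R_a\ge R^*_{\rm sym}-\tfrac14\log\Big(1+\frac1{s_0\sqrt P}\Big),\qquad R_b\ge\tfrac12\log\frac{s_0^2P^{3/2}}2 .$$

Since $R^*_{\rm sym}\le\frac12\log(3P/\sqrt{s_0})$, both rates are at least $R^*_{\rm sym}-o(1)$, uniformly in $s$.

When $s<s_0$, use Lemma 2 with $p=q=1/s\le P$. Then $R_a=\frac12\log\frac{T(2+1/s)}4=R^\infty_{\rm sym}$, and

$$2^{2(R_a-R_b)}=\frac{(2+1/s)+2(1+s)P+P/s+P}{(1+1/s)^2+2(1+s)P+s^2P^2}\le1+\frac1{s^2P}\le1+P^{-1/3}.$$

Here we used $2+1/s\le(1+1/s)^2$ and $s^3P\ge1$. Thus $R_b\ge R_a-o(1)$, again uniformly.

It remains to bound $2^{2\Delta}$, which we do on four intervals.

- On $(0,s_0]$, it equals $\frac{1+4s}{1+2s}$, which increases to $(6-\sqrt2)/4<1.147$.
- On $[s_0,1/2]$, it is at most the convex function $g+1/(4g)$, whose endpoint values are $(6-\sqrt2)/4$ and $3/\sqrt8<1.061$.
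- On $[1/2,4/5]$, it is at most $2s/\sqrt{4s-1}$, which increases to $1.6/\sqrt{2.2}<1.079$.
- On $[4/5,1]$, it is at most $1/g<1.119$.

All of these values are below $2^{0.2}=1.148\ldots$, so $\Delta<0.1$. Finally, the added terms in (5)–(7) are nonnegative. The one in (5) vanishes at $s=1/4$, and the one in (7) vanishes at $s=1/2$. ∎

## VII. Conclusion

We have reproved Nam's $0.104$-bit and high-SNR characterizations from one chain-rule inequality and one explicit HK scheme. The converse rests on the fact that $B+A$ and $B-A$ have the same law for independent centered Gaussian sequences $A$ and $B$. Our argument does not decide the question, raised in [1], of whether $R^*_{\rm sym}$ is the high-SNR sum capacity at further values of $g^2\in(0,1)$.
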